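# Friction Without Scale Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system with a dynamical similarity can be described on shape space, where it obeys Herglotz's principle and exhibits friction. When several forces act, the existing construction splits the potential into homogeneous terms and promotes their couplings to momenta conjugate to dummy variables. We show that neither step is needed in general. For an arbitrary smooth potential $V$ we give a necessary and sufficient condition for an energy surface to be a contact system over shape space, with no added variables and an action that measures expansion. For attractive potentials we prove that such a description has a Herglotz Lagrangian at every energy if and only if $\partial_R(R^3\partial_RV)>0$, where $R$ is the size of the system. This is the classical criterion for stable circular orbits. When it holds we give the Lagrangian explicitly, and its action is the expansion rate $\dot R/R$. We apply these results to the Kepler problem and the N-body system, and obtain a counterpart for Friedmann-Lemaître-Robertson-Walker cosmology with a general barotropic fluid.

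## I. Introduction: Newton's Apsides and Poincaré's Dream

In Proposition 45 of the first book of the *Principia* [1], Newton reads the law of a central force from the angle between the apsides of a nearly circular orbit. The measurement needs no rod and no clock. It would therefore survive the overnight enlargement of the world imagined by Poincaré [2]. It does have a limit: if the force falls off as the inverse cube or faster, the orbit no longer oscillates between apsides. We will see that the same limit decides whether the evolution of shapes has an action principle of its own.

Consider as a toy model a particle bound by both a Newton and a Hooke force, at radius $R$ and angle $\theta$. In terms of $A=\dot R$ and $B=R\dot\theta$ its energy is

$$
E=\frac{A^2+B^2}{2}-\frac{C}{R}+\frac{\kappa R^2}{2}. \tag{1.1}
$$

No rescaling preserves this system unless it also acts on the couplings. Building on the theory of dynamical similarity [3], Sloan [4] allowed it to do so. Each coupling is combined with $R$ into a dynamical variable, which is treated as the momentum of a dummy coordinate. A system with $n$ degrees of freedom and $m$ promoted couplings then becomes a frictional system on a contact manifold of dimension $2n-1+2m$.

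Bravetti, Jackman and Sloan [5] turned this construction into a general theory, and describe the promotion of couplings as the price of its generality. Bell and Sloan have extended the reduction to higher-order systems and to field theories, again promoting couplings when terms scale differently [6]. For systems that are already homogeneous, there are reductions to Kirillov structures [7] and to variational principles that need not be of Herglotz type [8].

There is another route. The right side of (1.1) increases with $R$, so the equation determines $1/R$ as a function of $A$ and $B$. That function is itself a contact Hamiltonian for the motion. For the pure Kepler problem, and for cosmological dust, it was noticed in [4] that the value of the contact Hamiltonian can carry one coupling. We will show that it can carry an entire potential, and find the limits of this mechanism:

- Theorem 1 decides, for every smooth potential and every regular energy, whether a contact description without dummy variables exists. Such a description has dimension $2n-1$, the least that can distinguish all states of a given energy.
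- Theorem 2 identifies exactly the attractive potentials that have a Herglotz Lagrangian of this kind at every energy, and gives that Lagrangian.
- Theorem 3 removes the dummy variables from cosmology. There the role of orbital stability is played by the sign of the squared sound speed.

Our basic tool is standard. An energy surface transverse to a Liouville vector field is of contact type, and the motion on it is a reparametrized Reeb flow [9]. This has been used for mechanical energy surfaces [10], for homogeneous Hamiltonians [5], and in work based on Moser's regularization [11,12], where convexity over momentum space has also been studied [13]. Contact type alone gives neither global coordinates over shape space nor a Lagrangian. To our knowledge, the criteria for these and the general Lagrangian are new.

Throughout, dots denote derivatives with respect to the time $t$, and primes those with respect to a new time $\tau$. A variable used as a subscript denotes a partial derivative, except in the radial momentum $P_R$.

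## II. Herglotz Mechanics on Shape Space

Let shape space $S$ be a Riemannian manifold of dimension $n-1\geq1$, with points $\theta$. Herglotz's principle extremizes the final value of an action $A$ that obeys $A'=L(\theta,\theta',A)$. Setting $B=L_{\theta'}$ and $h=B\cdot\theta'-L$, its equations take the form

$$
\theta'=h_B,\qquad B'=-h_\theta-h_AB,\qquad A'=B\cdot h_B-h. \tag{2.1}
$$

These define a vector field $X_h$ for any contact Hamiltonian $h$ on an open subset of $T^*S\times\mathbb R$. The function $h_A$ is the coefficient of friction. In terms of the contact form $\eta=-dA+B\cdot d\theta$,

$$
h'=-h_Ah,\qquad \mathfrak L_{X_h}\eta=-h_A\eta. \tag{2.2}
$$

Where $h\neq0$, the field $X_h$ is the Reeb field of $\eta/h$:

$$
(\eta/h)(X_h)=1,\qquad \iota_{X_h}d(\eta/h)=0. \tag{2.3}
$$

These standard facts are derived in Appendix A.

The systems we wish to describe have configuration space $Q=\mathbb R_+\times S$, with

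$$
H=\frac{P_R^2}{2}+\frac{|P|^2}{2R^2}+V(R,\theta),\qquad \omega=dP_R\wedge dR+dP\wedge d\theta, \tag{2.4}
$$

and $\iota_{X_H}\omega=-dH$. Here $R$ is the size, $P\in T^*_\theta S$, and $V$ is any smooth function. A *ray* is a line of constant $\theta$ in $Q$. We call $V$ *attractive* if $V_R>0$ everywhere.

Fix a regular value $E$ of $V$. Let $M$ be a connected component of the Hill region $\{V\le E\}$, and let $\Sigma$ be the part of $\{H=E\}$ lying over $M$. The kinetic energy $K=E-V$ vanishes on the boundary $\partial M$ and is positive on the rest of $M$.

**Definition.** A *shape description* of $\Sigma$ is a diffeomorphism $(\theta,B,A)$ from $\Sigma$ onto an open subset of $T^*S\times\mathbb R$, together with a smooth, nowhere vanishing function $h$ on that subset, such that:

- (a) $\theta$ is the original shape;
- (b) $X_H=\nu X_h$ for a function $\nu>0$, so that $d\tau=\nu\,dt$;
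- (c) $A$ is odd in $P_R$ and even in $P$.

The description is *regular* if the matrix $h_{BB}$ is everywhere invertible. It is a *Herglotz description* if, in addition, the Legendre map $B\mapsto h_B$ is injective at each fixed $(\theta,A)$. There is then a single-valued Lagrangian $L(\theta,\theta',A)$.

Condition (c) says that the action measures expansion. In particular $A$ vanishes at the Janus points $\dot R=0$ [14], as it does in [4]. We do not require any compatibility with $\omega$, so the obstructions found below apply to non-canonical changes of variables too.

A similarity acts by

$$
R\to\alpha R,\qquad t\to\beta t,\qquad V\to\frac{\alpha^2}{\beta^2}V(R/\alpha,\theta),\qquad E\to\frac{\alpha^2}{\beta^2}E, \tag{2.5}
$$

with $\alpha,\beta>0$. Composing a description with this map preserves (a)–(c). One contact system therefore serves all the theories that Poincaré's observer cannot tell apart.

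Our mechanical descriptions all come from one construction.

**Lemma.** *Let $\rho>0$ be a smooth function on $Q$ with $\rho_R\neq0$ everywhere, and set*

$$
A=\frac{P_R}{\rho_R},\qquad B=\frac{P-A\rho_\theta}{\rho},\qquad \nu=2K-\frac{d}{dt}(\rho A). \tag{2.6}
$$

*Suppose that $M$ meets each ray in a possibly empty interval, and that $\nu>0$ on $\Sigma$. Then $(\theta,B,A)$ and $h=1/\rho$ form a shape description with $d\tau=\nu\,dt$. Moreover $d(\eta/h)=\omega|_\Sigma$.*

*Proof.* The variables $(\rho,\theta,B,A)$ are coordinates on $T^*Q$, and

$$
P_R\,dR+P\cdot d\theta=A\,d\rho+\rho B\cdot d\theta=\rho\eta+d(\rho A).
$$

Hence $\omega=d(\rho\eta)$. The field $\mathbf D=\rho\,\partial_\rho$, taken at fixed $(\theta,B,A)$, satisfies $\iota_{\mathbf D}\omega=\rho\eta$. On $\Sigma$ we therefore have

$$
\mathbf DH=\omega(\mathbf D,X_H)=\rho\eta(X_H)=\nu>0.
$$

Thus $\mathbf D$ is transverse to $\Sigma$, and $(\theta,B,A)$ restricts to a local diffeomorphism on $\Sigma$.

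Suppose two points of $\Sigma$ have the same image. They lie on one orbit of $\mathbf D$, and the segment between them lies over $M$. Every zero of $H-E$ on that segment belongs to $\Sigma$, so $H-E$ has positive derivative at each of its zeros. Such a function has at most one zero on an interval, and the two points coincide.

Thus $h=1/\rho$ is a smooth function of $(\theta,B,A)$, and $\omega|_\Sigma=d(\eta/h)$. The kernel of this form is one-dimensional and contains both $X_H$ and $X_h$. Evaluating $\eta/h$ on each gives $X_H=\nu X_h$. Conditions (a) and (c) are immediate. ∎

The field $\mathbf D$ rescales $\omega$, but we have not asked it to rescale $H$. Transversality has taken the place of symmetry.

## III. The Kepler Problem

The simplest choice is $\rho=R$. The virial identity

$$
\frac{d}{dt}(RP_R)=2K-RV_R \tag{3.1}
$$

then gives $A=P_R$, $B=P/R$ and $\nu=RV_R$. The Lemma applies to every attractive potential, and $h$ is the solution of

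$$
V(1/h,\theta)=E-K,\qquad K=\tfrac12\left(A^2+|B|^2\right). \tag{3.2}
$$

For the Kepler potential $V=-C/R$ we find $h=(K-E)/C$. Absorbing $C$ into the unit of $\tau$ gives

$$
L=\tfrac12|\theta'|^2-\tfrac12A^2+E, \tag{3.3}
$$

which is the form found in [4].

Equation (3.2) makes no use of homogeneity. For the logarithmic potential $V=\log R$ it gives $h=e^{K-E}$. For the Yukawa potential $V=-e^{-R}/R$ it gives $1/h=W\big(1/(K-E)\big)$, where $W$ is Lambert's function. Neither potential is a finite sum of powers.

This choice of $\rho$ has two shortcomings. It fails wherever $V_R$ vanishes. Even for an attractive power law, it may also fail to yield a Lagrangian. For $V=-R^{-3/2}$ and $E>0$ we have $h=(K-E)^{2/3}$, which at $A=0$ is concave in $|B|$ near $K=E$ and convex at large $|B|$. We now determine how far a better choice can remove these failures.

## IV. Generalization of the Kepler Problem

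We begin with the contact Hamiltonian. Its existence depends only on the force at configurations where the system is momentarily at rest.

**Theorem 1.** *The surface $\Sigma$ has a shape description if and only if $V_R$ is everywhere positive or everywhere negative on $\partial M$. In particular, it has one whenever $\partial M$ is empty.*

*Proof of sufficiency.* Choose $\sigma=\pm1$ so that $\sigma V_R>0$ on $\partial M$, and put $w=\log R$. Moving along a ray in the direction of decreasing $\sigma w$, one cannot leave $M$, since $V$ decreases in that direction at every boundary point. Hence $M$ meets each ray in an interval.

The set $Z=\{q\in M:\sigma V_w\le0\}$ is closed and disjoint from $\partial M$, so $K>0$ on $Z$. Give $Q$ the product of the metric $dw^2$ and the metric of $S$. Let $\{\chi_i\}_{i\geq1}$ be a locally finite partition of unity on $Q$ with compact supports. By compactness there are constants $c_i>0$ such that

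$$
c_i\left(\chi_i+|d\chi_i|\right)\le2^{-i-1}\ \text{ on }Q,\qquad c_i\chi_i|V_w|\le2^{-i-1}K\ \text{ on }Z.
$$

The function $\epsilon=\sum_ic_i\chi_i$ is smooth and positive, and it satisfies

$$
\epsilon+|d\epsilon|\le\tfrac12\ \text{ on }Q,\qquad \epsilon|V_w|\le\tfrac12K\ \text{ on }Z. \tag{4.1}
$$

Now take

$$
\rho(w,\theta)=\exp\left(\sigma\int_0^w\frac{d\tilde w}{\epsilon(\tilde w,\theta)}\right),
$$

so that $\rho A=\sigma\epsilon RP_R$. The speed in the product metric is $\sqrt{2K}/R$, and $|RP_R|\le R\sqrt{2K}$. Hence $|\dot\epsilon\,RP_R|\le2K|d\epsilon|$. With (3.1) and (4.1) this gives

$$
\nu\geq2K\left(1-\epsilon-|d\epsilon|\right)+\sigma\epsilon V_w\geq K+\sigma\epsilon V_w.
$$

On $Z$ the right side is at least $K/2>0$. On the rest of $M$ it is at least $\sigma\epsilon V_w>0$. The Lemma applies.

*Proof of necessity.* Let $J=\Sigma\cap\{P_R=0\}$ be the set of Janus points. The vector $\partial/\partial P_R$ is tangent to $\Sigma$ along $J$, so $J$ is a hypersurface of $\Sigma$ with defining function $P_R$. By (c), $A$ vanishes on $J$. Since $A$ is a coordinate, $dA\neq0$. There is therefore a smooth, nowhere vanishing function $f$ on $J$ with

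$$
dA=f\,dP_R,\qquad \dot A=f\dot P_R\qquad\text{along }J. \tag{4.2}
$$

At any point of $\Sigma$ with $P=0$ we have $\dot\theta=0$. Thus $h_B=0$ there, and (2.1) gives

$$
\dot A=-\nu h\qquad\text{when }P=0. \tag{4.3}
$$

Over $\partial M$ all momenta vanish and $\dot P_R=-V_R$. Comparing (4.2) and (4.3), we find $fV_R=\nu h$. In particular $V_R\neq0$ on $\partial M$.

Any two points of $\partial M$ are joined by a path in $M$. Choose a continuous unit covector $\hat e$ on $S$ along this path, and lift the path to $J$ by setting $P=R\sqrt{2K}\,\hat e$. Neither $f$ nor $h$ changes sign along the lift. Hence $V_R$ has the same sign at its two ends. ∎

When this condition fails, a single dummy variable $z$ is enough for the method of [4], whatever the potential. Take $A=P_R$, $B=P/R$, $\mu=1/R$ and the contact form $\eta+\mu\,dz$. On the zero set of the contact Hamiltonian

$$
\tfrac12\left(A^2+|B|^2\right)+V(1/\mu,\theta)-E,
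$$

the contact equations give

$$
\theta'=B,\qquad B'=-\partial_\theta\left(\tfrac12|B|^2+V\right)-AB,\qquad \mu'=-A\mu,\qquad A'=|B|^2-RV_R.
$$

Here and below we use the metric of $S$ to identify vectors with covectors. These are Hamilton's equations for (2.4) with $d\tau=dt/R$. At the Hamiltonian level one dummy variable therefore always suffices, and Theorem 1 says when it can be dropped.

We now turn to the action principle. Define

$$
\mathcal E=V+\tfrac12RV_R,\qquad\text{so that}\qquad \mathcal E_R=\frac{\partial_R(R^3V_R)}{2R^2}. \tag{4.4}
$$

For an attractive central force, $\mathcal E$ is the energy of the circular orbit of radius $R$, and $\mathcal E_R>0$ is the usual criterion for its stability. We do not assume that the force is central, so there need not be any circular orbits.

**Theorem 2.**

*(i) Suppose $V_R>0$ and $\mathcal E_R>0$ on $M$. Then $\Sigma$ has a Herglotz description with $A=\dot R/R$ and $d\tau=(K+\tfrac12RV_R)\,dt$. Its Lagrangian has positive definite Hessian in $\theta'$ and is given on its domain by*

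$$
L(\theta,\theta',A)=\max_R\left[\,2|\theta'|\sqrt{\frac{2\big(E-V(R,\theta)\big)}{R^2}-A^2}\;-\frac{2}{R^2}\right]. \tag{4.5}
$$

*The maximum is over those $R$ for which $(R,\theta)\in M$ and the root is real.*

*(ii) If $\Sigma$ has any regular shape description, then $\mathcal E_R>0$ at every point of $M$ where $\mathcal E=E$.*

*(iii) An attractive potential admits Herglotz descriptions at every energy if and only if $\partial_R(R^3V_R)>0$ everywhere.*

*Proof of (i).* Take $\rho=R^2/2$ and regard $V$ as a function of $(\rho,\theta)$. Then

$$
A=\frac{P_R}{R},\qquad B=\frac P\rho,\qquad \nu=K+\rho V_\rho>0,\qquad \mathcal E=V+\rho V_\rho.
$$

As in Theorem 1, $M$ meets each ray in an interval, so the Lemma applies. Writing $b=|B|$, the function $h=1/\rho$ is determined by

$$
A^2+\frac{b^2}{4}=\frac K\rho. \tag{4.6}
$$

Fix $(\theta,A)$. Since $\partial_\rho(K/\rho)=-\nu/\rho^2<0$, the admissible values of $b$ form an interval. Differentiating (4.6) twice and using $\nu_\rho=\rho V_{\rho\rho}$, we find

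$$
h_b=\frac{b}{2\nu},\qquad 2\nu^3h_{bb}=\nu^2+\tfrac12\rho^3V_{\rho\rho}\,b^2.
$$

Now $\rho V_{\rho\rho}=\mathcal E_\rho-2V_\rho$. Also, by (4.6),

$$
\nu^2=(K-\rho V_\rho)^2+4\rho V_\rho K=(E-\mathcal E)^2+\rho^2V_\rho\left(4A^2+b^2\right).
$$

Combining these gives

$$
2\nu^3h_{bb}=(E-\mathcal E)^2+4\rho^2V_\rho A^2+\tfrac12\rho^2\mathcal E_\rho\,b^2. \tag{4.7}
$$

All three terms are non-negative. The last is positive if $b>0$, and their sum is $\nu^2$ if $b=0$. The remaining eigenvalues of $h_{BB}$ equal $1/(2\nu)$, so $h_{BB}$ is positive definite.

The Legendre map $\theta'=B/(2\nu)$ preserves directions, and $|\theta'|=h_b$ increases strictly with $b$. The map is therefore injective, and $L_{\theta'\theta'}=h_{BB}^{-1}$ is positive definite. Finally, $b|\theta'|-h$ is concave in $b$, so its critical value $L$ is its maximum. Parametrizing $b$ by $R$ through (4.6) gives (4.5).

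*Proof of (ii).* We evaluate the sign of one Jacobian in two places. Let $\mathcal E=E$ at $(R_0,\theta)\in M$. This point is not on $\partial M$, since there it would have $V_R=0$, contrary to Theorem 1. Choose an open interval $I\ni R_0$ on which $K>0$, and a unit covector $\hat e$ at $\theta$. Embed the connected region

$$
\Omega=\{(R,P_R):R\in I,\ P_R^2<2K\}
$$

in $\Sigma$ by holding $\theta$ fixed and setting $P=s\hat e$, with $s=R\sqrt{2K-P_R^2}$. On this surface $\theta'=u\hat e$, where $u=s/(R^2\nu)>0$.

Regularity means that $(\theta,\theta',A)$ are local coordinates on $\Sigma$. Hence $(u,A)$ are local coordinates on $\Omega$, and

$$
j=\frac{\partial(u,A)}{\partial(R,P_R)}
$$

never vanishes. Since $h\neq0$, the product $hj$ has one sign on $\Omega$.

Consider first the point on the edge of $\Omega$ with $R=R_0$, $s=0$ and $P_R>0$. Near it $(R,\theta,P)$ are coordinates on $\Sigma$, and the surface extends smoothly with coordinates $(R,s)$. At this point $\dot\theta=0$, and $\partial A/\partial P=0$ by (c). Thus $\dot A=P_R\,\partial_RA$, and (4.3) gives $\partial_RA=-\nu h/P_R$. Also $\partial_Ru=0$ and $\partial_su=1/(R^2\nu)$ there, so

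$$
\frac{\partial(u,A)}{\partial(R,s)}=\frac{h}{R^2P_R}.
$$

At nearby points of $\Omega$ we have $\partial s/\partial P_R=-R^2P_R/s<0$. It follows that

$$
hj<0\quad\text{throughout }\Omega. \tag{4.8}
$$

Consider next the line $P_R=0$, in the coordinates $(R,P_R)$. On this line $A=0$, and (4.2) gives $j=fu_R$. The radial equation of motion reads $\dot P_R=2(E-\mathcal E)/R$. Regularity provides a local Lagrangian $L=B\cdot\theta'-h$, with $L_{\theta'}=B$ and $A'=L$. By (4.2),

$$
L(\theta,u\hat e,0)=\frac{2f\,(E-\mathcal E)}{R\nu}. \tag{4.9}
$$

At $R_0$ this vanishes, so $h=B\cdot\theta'=u\,\partial_uL$ there. Differentiating (4.9) with respect to $R$ at $R_0$ therefore gives $hu_R/u=-2f\mathcal E_R/(R\nu)$. Multiplying by $fu$,

$$
hj=-\frac{2uf^2}{R\nu}\,\mathcal E_R.
$$

Comparison with (4.8) shows that $\mathcal E_R>0$.

*Proof of (iii).* Every value of an attractive potential is regular. Sufficiency follows from (i). For necessity, take any point of $Q$ and let $E$ be the value of $\mathcal E$ there. Then $E-V=\tfrac12RV_R>0$, so the point lies in the Hill region and (ii) applies. ∎

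In (4.5) the size is only a variable of maximization, and it does not appear in the resulting Lagrangian. As a check, the Hooke potential $V=\kappa R^2/2$ gives $\nu=E$ and

$$
L=E|\theta'|^2-\frac{A^2+\kappa}{E}.
$$

In the plane, Herglotz's equations then read $\ddot\theta=-2A\dot\theta$ and $\dot A=\dot\theta^2-A^2-\kappa$. These are Newton's equations with $A=\dot R/R$.

The Lagrangian is often defined everywhere. Suppose that $V$ is attractive with $\mathcal E_R>0$. Suppose also that on every ray $V(0^+,\theta)<E<V(\infty,\theta)$, and $R^2V\to0$ as $R\to0$. Then $K/\rho$ takes every value in $[0,\infty)$, so every $(B,A)$ occurs. As $b\to\infty$ we have $R\to0$, and

$$
\frac hb=\frac1{|P|}\geq\frac{1}{R\sqrt{2K}}\to\infty.
$$

Hence $h_b$ is unbounded, and $L$ is smooth on all of $TS\times\mathbb R$. This covers the toy model (1.1) at every energy.

## V. The N-Body System

Consider $N$ bodies of arbitrary masses $m_a$ in $\mathbb R^d$, $d\geq2$, with their center of mass at the origin. Put $R^2=\sum_am_a|x_a|^2$, and let $S$ be the unit sphere of the mass metric with the collision shapes removed. The Hamiltonian has the form (2.4) with $n=d(N-1)$.

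Let the bodies interact through pair potentials $V_{ab}(r_{ab})$, and write $F_{ab}=dV_{ab}/dr$ for the strength of attraction. Each separation $r_{ab}$ is $R$ times a function of shape, so

$$
RV_R=\sum_{a<b}r_{ab}F_{ab},\qquad 2R\,\mathcal E_R=\sum_{a<b}\left[\frac1r\frac{d}{dr}\left(r^3F_{ab}\right)\right]_{r=r_{ab}}. \tag{5.1}
$$

Theorem 2 now gives the following.

**Corollary.** *If every pair force satisfies $F_{ab}>0$ and $d(r^3F_{ab})/dr>0$, then at every energy the N-body problem follows from the Herglotz Lagrangian (4.5) on shape space.*

This includes any mixture of attractive power laws that fall off more slowly than the inverse cube. It also includes logarithmic potentials and the softened gravitational force $F\propto r/(r^2+\ell^2)^{3/2}$. For three bodies whose pair forces are positive multiples of one attractive force, the condition is also necessary, as we see by evaluating (5.1) at the equilateral shape.

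Part (i) of Theorem 2 only concerns the Hill region, so it can also accommodate repulsion. A Coulomb system with charges of both signs has $V=c(\theta)/R$. At negative energy $c<0$ throughout the Hill region, and (4.5) applies.

Two examples with $N=2$ show that both obstructions occur for familiar forces. The Lennard-Jones potential $V=R^{-12}-2R^{-6}$ has an inner and an outer turning radius when $-1<E<0$, and $V_R$ has opposite signs at the two. It has no shape description at these energies. For $E\geq0$ only the inner turning radius remains, and Theorem 1 provides one.

The Yukawa potential $V=-e^{-R}/R$ has a shape description at every energy, given in Section III. However,

$$
\mathcal E=\frac{(R-1)e^{-R}}{2R},\qquad \mathcal E_R=\frac{(1+R-R^2)e^{-R}}{2R^2}.
$$

Thus $\mathcal E_R\le0$ for $R\geq\gamma=(1+\sqrt5)/2$. By Theorem 2(ii), no shape description is regular when

$$
0<E\le\frac{e^{-\gamma}}{2\gamma^2}. \tag{5.2}
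$$

At these energies the system has a contact Hamiltonian over shape space but no Herglotz description.

Where (4.5) applies, the friction has the same form for every force law. Since $h=2/R^2$, equation (2.2) gives $h_A=2R'/R$. The volume form $\Theta=\eta\wedge(d\eta)^{n-1}$ obeys $\mathfrak L_{X_h}\Theta=-nh_A\Theta$. As a solution grows from size $R_1$ to $R_2$, the volume element carried along with it is therefore multiplied by $(R_1/R_2)^{2n}$. The focusing of solutions discussed in [4] does not depend on homogeneity.

## VI. Cosmology

Consider a Friedmann-Lemaître-Robertson-Walker universe with scale factor $a$, in units $8\pi G=1$. It contains scalar fields $\phi$ with potential $U(\phi)$, which play the role of shapes. It also contains a barotropic fluid whose energy density $\varrho(x)$ is a smooth function of $x=a^{-3}$. This fluid may be any mixture of separately conserved components, and spatial curvature may be included as a term $-3kx^{2/3}$. The continuity equation fixes the pressure $p$ and the sound speed:

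$$
\varrho+p=x\varrho_x,\qquad c_s^2=\frac{x\varrho_{xx}}{\varrho_x}. \tag{6.1}
$$

The action given in [4] assumes a constant barotropic parameter for each component, and has one dummy variable for each component other than dust. Both features can be removed. The kinetic term is now indefinite, so we argue directly.

**Theorem 3.** *Suppose $\varrho+p>0$ for all $x>0$, and let $\xi$ be the inverse function of $\varrho$. Set $A=-2\dot a/a$, $B=\dot\phi$ and $d\tau=\varrho_x\,dt$. Then the cosmological equations are equivalent to the flow (2.1) of*

$$
h=-\xi\left(\tfrac34A^2-\tfrac12|B|^2-U\right). \tag{6.2}
$$

*If $c_s^2\geq0$ for all $x$, this flow has the regular Herglotz Lagrangian*

$$
L(\phi,\phi',A)=\max_x\left[\,|\phi'|\sqrt{\tfrac32A^2-2U-2\varrho(x)}+x\right], \tag{6.3}
$$

*where the maximum is over those $x>0$ for which the root is real. Conversely, if $c_s^2<0$ and $\varrho+U\geq0$ at some $(x,\phi)$, then (6.2) is not regular.*

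*Proof.* The Friedmann equation reads $\tfrac34A^2=\tfrac12|B|^2+U+\varrho(x)$, which is the statement $h=-x$. States obeying it are thus in one-to-one correspondence with points in the domain of $h$. The derivative of $\xi$ is $1/\varrho_x$. Multiplying (2.1) and the first of (2.2) by $\varrho_x$ therefore gives

$$
\dot\phi=B,\qquad \dot B=-\partial_\phi\left(\tfrac12|B|^2+U\right)+\tfrac32AB,\qquad \dot A=|B|^2+\varrho+p,\qquad \dot x=\tfrac32Ax.
$$

The first two are the Klein-Gordon equation, the third is the acceleration equation, and the last says that $x\propto a^{-3}$.

At fixed $(\phi,A)$, with $b=|B|$, we have

$$
h_b=\frac{b}{\varrho_x},\qquad h_{bb}=\frac1{\varrho_x}\left(1+\frac{c_s^2\,b^2}{\varrho+p}\right). \tag{6.4}
$$

If $c_s^2\geq0$ then $h_{BB}$ is positive definite. The admissible values of $b$ form an interval, so injectivity of the Legendre map and the formula (6.3) follow as in Theorem 2(i).

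If instead $c_s^2<0$, choose $b^2=(\varrho+p)/|c_s^2|$. Since $\varrho+U\geq0$, the Friedmann equation has a real solution $A$. At this state $h_{bb}=0$. ∎

For dust, $\varrho=x$ and (6.3) becomes $L=\tfrac12|\phi'|^2+\tfrac34A^2-U$. Up to normalization this is the action of [15]. Theorem 3 extends it, with no new variables, to a flat universe containing dust, radiation and relics that pass from relativistic to non-relativistic behavior. A cosmological constant can be included in $U$. The time $\tau$ is the integral of the enthalpy per particle, which is Schutz's velocity potential for the fluid up to sign [16].

## VII. Discussion

We have shown that a frictional description on shape space requires neither a scaling symmetry nor dynamical couplings. A contact Hamiltonian exists precisely when the radial force has one sign on the boundary of the Hill region. For attractive forces, a Herglotz description exists at every energy precisely when $\partial_R(R^3V_R)>0$. Within that class a single formula gives the Lagrangian, and the action is the expansion rate, as it is in cosmology.

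No physical information has been discarded. Dimensionless combinations of the couplings and the energy distinguish one theory from another, and they remain as fixed parameters in $h$ and $L$. The size in units of the couplings can be recovered from $h$. What has been removed is the need to evolve the couplings as separate variables, each with an unobservable partner.

Two questions remain open. First, at a single energy there is a gap between the sufficient condition of Theorem 2(i) and the necessary condition of Theorem 2(ii). For example, they do not settle whether the Yukawa potential has a Herglotz description at small negative energies. Second, our obstructions use the requirements that $h$ does not vanish and that $A$ measures expansion. We have not determined whether an action that distinguishes a direction of time could evade the inverse-cube limit.

## Appendix A: Derivations of the Contact Equations

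We vary $\theta(\tau)$ with fixed endpoints and fixed $A(\tau_0)$. The constraint $A'=L$ gives

$$
\delta A'=L_\theta\cdot\delta\theta+L_{\theta'}\cdot\delta\theta'+L_A\,\delta A.
$$

Multiplying by $\lambda=\exp\left(-\int L_A\,d\tau\right)$ and integrating by parts,

$$
\lambda(\tau_1)\,\delta A(\tau_1)=\int_{\tau_0}^{\tau_1}\left[\lambda L_\theta-(\lambda L_{\theta'})'\right]\cdot\delta\theta\,d\tau.
$$

Thus $A(\tau_1)$ is stationary exactly when $(L_{\theta'})'=L_\theta+L_AL_{\theta'}$. Under the Legendre transformation $h_B=\theta'$, $h_\theta=-L_\theta$ and $h_A=-L_A$, which gives (2.1).

Substituting (2.1) into $h'$ gives $h'=-h_Ah$. It also gives $\eta(X_h)=h$, so by Cartan's formula

$$
\mathfrak L_{X_h}\eta=dh+B'\cdot d\theta-\theta'\cdot dB=h_A\,dA-h_AB\cdot d\theta=-h_A\eta.
$$

This proves (2.2), and shows that $\mathfrak L_{X_h}(\eta/h)=0$. Since $(\eta/h)(X_h)=1$, a second use of Cartan's formula gives (2.3).
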